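\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\scp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

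\title{From singular monopoles back to spatially periodic instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Nahm transform is an equivalence between finite energy
instantons on $\R\times T^3$ and monopoles with Dirac singularities on the
dual torus, both without flat factors. The rank, the flat metric and the
limits at infinity are arbitrary. The transform matches the asymptotics of
the instanton with the weights of the singularities, and it preserves the
$L^2$ metrics. We also determine exactly which charges and asymptotics are
realized by irreducible instantons.
\end{abstract}

\section{Introduction}

The Nahm transform is expected to give a dictionary between
\begin{enumerate}
\item finite energy solutions of the anti-self-duality (ASD) equation on the
cylinder $\R\times T^3$, known as \emph{spatially periodic instantons}, and
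\item solutions of the Bogomolny equation on the dual torus with finitely
many singular points, known as \emph{singular monopoles}.
\end{enumerate}

Dictionaries of this kind go back to the ADHM construction \cite{ADHM} and
its extension by Nahm \cite{Nahm}. They were established for instantons on
$\R^4$ by Corrigan--Goddard \cite{CG}, for monopoles on $\R^3$ by Hitchin
\cite{Hi} and Nakajima \cite{Nak}, and for instantons on $T^4$ by Schenk
\cite{Sch} and Braam--van Baal \cite{BvB}. In \cite{Nak} and \cite{BvB} the
transform is also shown to be a hyperk\"ahler isometry. Mochizuki \cite{Mo14}
treated all finite energy instantons on $\R^2\times T^2$. Other cases are
surveyed in \cite{Ja}.

On $\R\times T^3$, van Baal studied charge one \cite{vB96,vB99}. Charbonneau
\cite{Ch} showed that the transform of an $\mathrm{SU}(2)$-instanton is a
singular monopole, computed its rank, and described the poles of its Higgs
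field. Two later works went further. Charbonneau and Hurtubise \cite{CH17}
proved that the transform is bijective when $T^3$ is a Riemannian product
$S^1\times T^2$ and the flat limits are generic, and obtained existence and
non-existence results in that setting. There the instantons decay
exponentially and every singularity has weight $(\pm1,0,\dots,0)$. Yoshino
\cite{Y1} constructed the transform of every finite energy instanton and
showed that its singularities are of Dirac type. He identified their weights
for irreducible instantons when $T^3$ is a product, and in \cite{Y2} he proved
an index formula with the inverse transform in view. To our knowledge,
bijectivity has remained open outside the generic product case.

We prove bijectivity with no hypothesis on the torus, the rank or the limits,
and we identify the weights in general. We then show that the transform
preserves the $L^2$ metrics and the quaternionic structures on the spaces of
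infinitesimal deformations. Finally, we give a necessary and sufficient
condition for the existence of an irreducible instanton with prescribed charge
and asymptotics.

The inversion does not pass through holomorphic bundles. Its algebra is the
Green's function calculus of \cite{CG,Sch,BvB}. What makes that calculus work
for degenerate limits is a Hardy inequality, uniform in the twisting
parameter, which has the same form on the two sides of the transform.

Section \ref{sec:fields} introduces the objects, Section \ref{sec:transform}
the transform, and Section \ref{sec:laplacian} the basic estimate. With this
language in place, the results are stated in Section \ref{sec:result}. Their
proofs have four parts: the asymptotics of the transform of a monopole
(Section \ref{sec:asymptotics}), the inversion (Section \ref{sec:double}), the
isometry (Section \ref{sec:metric}), and existence (Section
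\ref{sec:existence}).

\section{Instantons and singular monopoles}\label{sec:fields}

Let $\Lambda\subset\R^3$ be any lattice and
$\Lambda^*=\{w\mid w\cdot\Lambda\subset2\pi\Z\}$. Set
\[T^3=\R^3/\Lambda,\qquad X=\R\times T^3,\qquad Y=\R^3/\Lambda^*.\]
The volumes satisfy $|T^3|\,|Y|=(2\pi)^3$. The zeroth coordinate on $X$ is
called $t$. Repeated indices $\mu,\nu$ are summed from $0$ to $3$, and a
repeated spatial index $j$ from $1$ to $3$. Matrices carry the
Hilbert--Schmidt norm, and $\|\cdot\|$ is the $L^2$ norm.

An \emph{instanton} is a Hermitian bundle over $X$ with a unitary connection
whose curvature $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$ satisfies
\begin{equation}\label{ASD}
F_{01}+F_{23}=F_{02}+F_{31}=F_{03}+F_{12}=0,
\end{equation}
and whose \emph{charge}
$k=\frac1{8\pi^2}\int_X\sum_{\mu<\nu}|F_{\mu\nu}|^2$ is finite.

A \emph{monopole} is a Hermitian bundle over $Y\setminus Z$, for a finite set
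$Z\neq\emptyset$, with a unitary connection and a skew-Hermitian endomorphism
$\Phi$ such that
\[F=*\nabla\Phi,\qquad |\Phi|\le C/\dist(\cdot,Z).\]
With $\nabla_0:=\Phi$, the Bogomolny equation becomes \eqref{ASD}. We identify
monopoles that agree outside a finite set.

The word \emph{field} means either an instanton or a monopole. A morphism of
fields is a bundle map commuting with the four $\nabla_\mu$. A \emph{flat
factor} is a line subbundle, preserved by the $\nabla_\mu$, on which all the
$F_{\mu\nu}$ vanish. Every field is a sum of flat factors and of a field that
has none.

\subsection{The ends of an instanton}

We use two facts proved by Yoshino. The first builds on work of
Morgan--Mrowka--Ruberman and of Biquard. The operator in the second is defined
in Section \ref{sec:transform}.

\begin{theorem}[{\cite[\S1.1]{Y1}}]\label{thm:Y}
Let $E$ be an instanton of charge $k$.
\begin{enumerate}
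\item On each end of $X$ there are a temporal gauge, a number $\delta>0$, and
constant skew-Hermitian matrices $\Gamma_j,N_j$ such that
\[A_j=\Gamma_j+N_j/t+O(|t|^{-1-\delta}),\qquad
F_{0j}=-N_j/t^2+O(|t|^{-2-\delta}).\]
The $\Gamma_j$ commute with each other and with $N_1,N_2,N_3$, and
$[N_1,N_2]=N_3$ cyclically.
\item Let $W\subset Y$ be the set of classes of the $w\in\R^3$ such that $iw$
is a joint eigenvalue of $(\Gamma_1,\Gamma_2,\Gamma_3)$ on one of the ends. If
$z\notin W$, the $L^2$ kernel of the twisted Dirac operator $D_z^*$ has
dimension $k$.
\end{enumerate}
\end{theorem}

Split each joint eigenspace of the $\Gamma_j$ into irreducible
$\mathfrak{su}(2)$-modules under the $N_j$. A summand of dimension $m$ with
eigenvalue $iw$ gives a pair $(w,m)\in Y\times\Z_{>0}$. The ends
$t\to\pm\infty$ thus give two multisets of pairs $\mathfrak t_\pm$, which we
call the \emph{type} of $E$. The type is gauge invariant. Indeed, it records
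the limit, up to simultaneous conjugation, of the matrices $-t^2F_{0j}$ and of
the holonomies along the $l\in\Lambda$ at the point $(t,0)$, these holonomies
tending to $e^{-l_j\Gamma_j}$.

\subsection{The singularities of a monopole}

For $m\in\Z$, let $H_m$ be the Dirac monopole on $\R^3\setminus\{0\}$. It is a
line bundle of degree $m$ on spheres, with $\Phi=im/2r$.

\begin{theorem}[\cite{Kr}, {\cite[Thm 4.5]{MY}}]\label{thm:Dirac}
Let $V$ be a monopole of rank $k$ and $p\in Z$. There are a vector
$\lambda_p\in\Z^k$ with nondecreasing entries and a unitary identification
$V\cong\bigoplus_aH_{\lambda_{p,a}}$ near $p$, under which the operators
$\nabla_\mu$ of the two sides differ by bounded endomorphisms.
\end{theorem}

The cited theorem says that Kronheimer's lift of $V$ by the Hopf map
$\C^2\to\R^3$ extends smoothly across the origin. The form above follows by
putting the lift in radial gauge. That gauge is circle equivariant, and the
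connection form in it is $O(|u|)$ for $u\in\C^2$. It descends to a bounded
term because the Hopf map dilates horizontal lengths by $2|u|$.

The entries of $\lambda_p$ are the \emph{weights} at $p$. The \emph{type} of
$V$ is the pair of multisets $\mathfrak t_\pm$, where $\mathfrak t_\pm$
contains $(p,m)$, for $m>0$, as many times as $\pm m$ occurs in $\lambda_p$.
The rank and the type determine all the weights.

\subsection{A common notation}

To a field $E$ we attach a base $M$, a closed subgroup $L\subset\R^4$, a
function $\rho$ on $M$, a constant $\kappa$, and a dual base $\hat M$:
\[\begin{array}{l|c|c|c|c|c}
&M&L&\rho&\kappa&\hat M\\ \hline
\text{instanton}&X&\{0\}\times\Lambda&1/(1+|t|)&|Y|&Y\setminus W\\
\text{monopole}&Y\setminus Z&\R\times\Lambda^*&1/\dist(\cdot,Z)&2\pi|T^3|&X
\end{array}\]
The symbols $\hat L,\hat\rho,\hat\kappa$ refer to the other row, with $Z=W$
when $E$ is an instanton. We regard $E$ as an $L$-invariant ASD connection on
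the preimage $\tilde M\subset\R^4$ of $M$. Points of $\tilde M$ are written
$y$, and points of $\R^4$ over $\hat M$ are written $\xi$. Note that
$\kappa\hat\kappa=(2\pi)^4$ and that
\[\rho\in L^2(M).\]
Fix cutoff functions $\beta_R\in C_c^\infty(M)$, depending on $t/R$ or on
$R\dist(\cdot,Z)$. They equal $1$ on compact sets exhausting $M$ as
$R\to\infty$, and satisfy $|d\beta_R|\le C\rho$ and
$|\nabla d\beta_R|\le C\rho^2$.

\section{The Nahm transform}\label{sec:transform}

Let $e_0=1$ and $e_j=i\sigma_j$ act on $S=\C^2$, where the $\sigma_j$ are the
Pauli matrices, and put $\bar e_\mu=e_\mu^*$. The real span of the $e_\mu$ is
the algebra of quaternions. For a quaternion $q$,
\begin{equation}\label{quat}
\bar e_\mu q\bar e_\mu=-2\bar q,\qquad e_\mu q\bar e_\mu=4\operatorname{Re}q.
\end{equation}
For a field $E$ and $\xi\in\R^4$, define on $L$-invariant sections
\[\nabla^\xi_\mu=\nabla_\mu-i\xi_\mu,\qquad D_\xi=e_\mu\nabla^\xi_\mu,\qquad
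D_\xi^*=-\bar e_\mu\nabla^\xi_\mu,\qquad
\Delta_\xi=-\nabla_\mu^\xi\nabla_\mu^\xi.\]
Equation \eqref{ASD} says that $D_\xi^*D_\xi=\Delta_\xi$. For a monopole,
$\nabla^\xi s$ always includes the component $(\Phi-i\xi_0)s$.

Let $H^1$ be the completion of $C_c^\infty(M)$ for the norm
$\|s\|+\|\nabla s\|$, and $H^{-1}$ its dual. Suppose $E$ has no flat factor.
We show in Section \ref{sec:laplacian} that $\Delta_\xi\colon H^1\to H^{-1}$
then has an inverse $G_\xi$ for $\xi$ over $\hat M$. Hence
\[P_\xi=1-D_\xi G_\xi D_\xi^*\]
is the orthogonal projection onto $\hat E_\xi:=L^2\cap\ker D_\xi^*$. It is
smooth in $\xi$ for the operator norm, so the $\hat E_\xi$ form a bundle. This
bundle carries the connection $\hat\nabla_\mu=P\partial_\mu$, where
$\partial_\mu=\partial/\partial\xi_\mu$. For $\gamma\in\hat L$, multiplication
by $e^{i\gamma\cdot y}$ maps $\hat E_\xi$ to $\hat E_{\xi+\gamma}$ and
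preserves $\hat\nabla$. So $\hat E$ descends to $\hat M$, and it is called the
\emph{Nahm transform} of $E$. For an instanton, $\hat\nabla_0$ is the Higgs
field $P\circ it$, and we recover the transform of \cite{Ch,Y1} up to
normalization.

Let $\psi\colon\hat E_\xi\to L^2(M,S\otimes E)$ be the inclusion, and put
$\chi=G_\xi\psi$. Write $\chi_1,\chi_2$ for the spinor components of $\chi$.
The following identities are classical \cite{CG,BvB}.

\begin{lemma}\label{lem:identities}
We have
\begin{align}
\hat\nabla_\mu\psi&=-iD_\xi\bar e_\mu\chi,\label{id1}\\
\bar e_\mu\hat\nabla_\mu\chi&=0,\label{id2}\\
\hat F_{\mu\nu}&=\psi^*(e_\mu\bar e_\nu-e_\nu\bar e_\mu)\chi,\label{id3}\\
\chi_1\chi_1^*+\chi_2\chi_2^*&=-\tfrac14\,\partial_\mu\partial_\mu G.\label{id4}
\end{align}
In particular $\hat F$ satisfies \eqref{ASD}.
\end{lemma}

\begin{proof}
We omit $\xi$ from the notation. Differentiating $D^*\psi=0$ gives
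$D^*\hat\nabla_\mu\psi=-i\bar e_\mu\psi$. Since $P\hat\nabla_\mu\psi=0$,
applying $DG$ gives \eqref{id1}. Next,
$\partial_\mu\Delta=2i\nabla_\mu$, so $\partial_\mu G=-2iG\nabla_\mu G$ and
\[\hat\nabla_\mu\chi=-iG(2\nabla_\mu+e_\nu\bar e_\mu\nabla_\nu)\chi.\]
Now \eqref{id2} follows from \eqref{quat}.

The curvature $\hat F_{\mu\nu}$ is the antisymmetrization of
$(\hat\nabla_\mu\psi)^*\hat\nabla_\nu\psi=\psi^*e_\mu\bar e_\nu\chi$. It is
ASD because $e_0\bar e_1+e_2\bar e_3=0$, and cyclically.

Finally, the trace of $P$ over $S$ is $2+2\nabla_\mu G\nabla_\mu$. So the left
side of \eqref{id4} is $2G^2+2G\nabla_\mu G\nabla_\mu G$. Differentiating
$\partial_\mu G$ once more gives
$\partial_\mu\partial_\mu G=-8G^2-8G\nabla_\mu G\nabla_\mu G$.
\end{proof}

\section{Invertibility of the Laplacian}\label{sec:laplacian}

\begin{lemma}\label{lem:Hardy}
Let $E$ be any field and $U\subset M$ a nonempty relatively compact open set.
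If $s\in H^1_{loc}$ and $\nabla^\xi s\in L^2$, then
\[\|\rho s\|\le C\bigl(\|\nabla^\xi s\|+\|s\|_{L^2(U)}\bigr),\]
with $C$ independent of $s$ and of $\xi\in\R^4$. Moreover
$\nabla^\xi(\beta_Rs)\to\nabla^\xi s$ in $L^2$.
\end{lemma}

\begin{proof}
Kato's inequality gives $|d|s||\le|\nabla^\xi s|$. On the ends of $X$, apply
to $|s|$ the Hardy inequality
\[\int_1^\infty f^2t^{-2}\,dt\le C\Bigl(\int_1^\infty f'^2\,dt+f(1)^2\Bigr).\]
Along the rays through a point of $Z$, apply the same inequality in the
variable $r=1/t$. The Poincar\'e and trace inequalities on the remaining
compact part give the first claim. The second follows since
$|d\beta_R||s|\le C\rho|s|$ and $\rho s\in L^2$.
\end{proof}

\begin{proposition}\label{prop:estimate}
Suppose $E$ has no flat factor. There is a constant $C$ such that, for every
$\xi$ over $\hat M$ and every $s\in H^1_{loc}$ with $\nabla^\xi s\in L^2$,
\begin{equation}\label{main-est}
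\|\rho s\|\le C\|\nabla^\xi s\|,\qquad
\|s\|\le C\hat\rho(\xi)\|\nabla^\xi s\|.
\end{equation}
In particular, such an $s$ lies in $H^1$.
\end{proposition}

\begin{proof}
If the first inequality fails, Lemma \ref{lem:Hardy} gives sequences with
$\|s_n\|_{L^2(U)}=1$ and $\|\nabla^{\xi_n}s_n\|\to0$. Multiplying $s_n$ by a
character, we may reduce $\xi_n$ modulo $\hat L$. For a monopole, the zeroth
component $t_n$ of $\xi_n$ is bounded, because
$|t_n|\le\|\Phi s_n\|_{L^2(U)}+o(1)$. So in both cases we may assume
$\xi_n\to\xi$. By Lemma \ref{lem:Hardy} and Rellich's lemma, a subsequence of
$s_n$ converges in $L^2_{loc}$ to some $s\ne0$ with $\nabla^\xi s=0$. This $s$
spans a flat factor, a contradiction.

For a monopole and $\xi_0=t$, the second inequality follows from the first and
\[(1+|t|)\|s\|\le\|(\Phi-it)s\|+C\|\rho s\|.\]
For an instanton and $\xi=(z_0,z)$, use the gauge of Theorem \ref{thm:Y}.
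Fourier series on a slice $\{t\}\times T^3$ give
\[\sum_j\Bigl\|\Bigl(\frac{\partial}{\partial x_j}+\Gamma_j-iz_j\Bigr)s\Bigr\|^2
\ge\dist(z,W)^2\|s\|^2.\]
Since $|A_j-\Gamma_j|\le C\rho$ on the ends, and $\rho$ is bounded below
between them, we get
\[\dist(z,W)\|s\|\le C\bigl(\|\nabla^\xi s\|+\|\rho s\|\bigr),\]
and we conclude in the same way. The last claim follows from Lemma
\ref{lem:Hardy}.
\end{proof}

Thus $G_\xi$ exists. From $\|\nabla^\xi Gf\|^2=\scp{f,Gf}$ and
\eqref{main-est} we obtain, for $f\in L^2$,
\begin{equation}\label{Green-est}
\begin{gathered}
\|\nabla^\xi Gf\|+\|\rho Gf\|\le C\hat\rho\|f\|,\qquad
\|Gf\|\le C\hat\rho^2\|f\|,\\
\|\nabla^\xi G(\rho f)\|+\|\rho G(\rho f)\|\le C\|f\|.
\end{gathered}
\end{equation}
Also, if $\phi$ and $D_\xi^*\phi$ are in $L^2$, then
\begin{equation}\label{near-kernel}
\|(1-P)\phi\|=\|DGD^*\phi\|\le C\hat\rho\|D^*\phi\|.
\end{equation}
By \eqref{id3},
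\begin{equation}\label{curv-est}
|\hat F|\le C\hat\rho^2\quad\text{in operator norm}.
\end{equation}
If $E$ is an instanton of charge $k$, then $\hat E$ has rank $k$ by Theorem
\ref{thm:Y}. Integrating \eqref{curv-est} along rays gives
$|\Phi|\le C\hat\rho$. So $\hat E$ is a monopole, as shown in \cite{Y1}.

Points are removable for $H^1$ in dimension three, so enlarging $Z$ does not
change the transform of a monopole. We also need the flat case.

\begin{lemma}\label{lem:flat}
Let $\phi\in L^2(M,S)$ solve the Dirac equation $D_\xi^*\phi=0$ of the trivial
field. Then $\phi=0$ unless $\xi\in\hat L$. If $\xi=0$, then $\phi$ is
constant.
\end{lemma}

\begin{proof}
Since $d\beta_R\to0$ in $L^2$, the equation holds in the sense of
distributions on all of $\R^4/L$. Take the Fourier transform. The symbol at
$\gamma\in\hat L$ is a multiple of the quaternion
$\bar e_\mu(\gamma-\xi)_\mu$, which is invertible unless $\gamma=\xi$.
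\end{proof}

\section{Nahm transform: the correspondence}\label{sec:result}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every lattice $\Lambda$, the Nahm transform is an equivalence of
categories between instantons without flat factors and monopoles without flat
factors. For every such field there is a natural unitary isomorphism
$E\cong\hat{\hat E}$. Instantons of charge $k$ correspond to monopoles of rank
$k$ and of the same type.
\end{theorem}

Explicitly, let $m_1^\pm,m_2^\pm,\dots$ be the dimensions of the irreducible
summands that lie over $w\in W$ at the end $t\to\pm\infty$. Then near $w$,
\[\Phi=\frac{i}{2|z-w|}\operatorname{diag}
(m_1^+,m_2^+,\dots,0,\dots,0,-m_1^-,-m_2^-,\dots)+O(1).\]

\begin{proof}
We have seen that an instanton of charge $k$ transforms to a monopole of rank
$k$. Proposition \ref{prop:asymptotics} shows that a monopole transforms to an
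instanton of the same type. Lemma \ref{lem:noflat} shows that transforms have
no flat factor, and Proposition \ref{prop:inversion} provides the isomorphism
$E\cong\hat{\hat E}$. A morphism commutes with $D$, $G$ and $P$. It therefore
induces a morphism of transforms, and the formula for the isomorphism shows
that it is natural. The remaining assertions on types and charges follow by
transforming twice.
\end{proof}

The tangent space to the moduli space at a field $E$ is the space $\cT_E$ of
square integrable solutions of the linearized equation in Coulomb gauge. Write
a quadruple $a=(a_\mu)$ of skew-Hermitian endomorphisms as
$\ba=e_\mu a_\mu$. Then
\[\cT_E=\{a\in L^2\mid D_0^*\ba=0\},\]
where $D_0^*$ is the operator of $\End E$. The hyperk\"ahler structure consists
of the $L^2$ norm and of right multiplication of $\ba$ by quaternions. As in
\cite{BvB}, the derivative of the transform in the direction $a$ is
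\begin{equation}\label{Theta}
(\Theta a)_\mu=i\psi^*\ba\,\bar e_\mu\chi+i\chi^*e_\mu\ba^*\psi.
\end{equation}
This formula is derived in the proof of Lemma \ref{lem:linearized}.

\begin{theorem}\label{thm:isometry}
Let $E$ be an instanton without flat factors. Then
$\Theta\colon\cT_E\to\cT_{\hat E}$ is a quaternionic linear isomorphism, and
\[\|\Theta a\|^2=\frac{|Y|}{4\pi^2}\,\|a\|^2.\]
If $E$ is irreducible and $\hat E$ has weights $\lambda_p$, then
$\dim_\R\cT_E=4+2\sum_p\sum_{a<b}(\lambda_{p,b}-\lambda_{p,a})$.
\end{theorem}

It is in this infinitesimal sense that we prove the transform to be a
hyperk\"ahler isometry. We do not construct charts on the moduli spaces.

It remains to say which types occur. By Theorem \ref{thm:main}, a type can
occur in charge $k$ only if no point of $Y$ appears in more than $k$ of the
pairs of $\mathfrak t_+$ and $\mathfrak t_-$ together. In that case, padding
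with zeros turns the type into nondecreasing vectors $\lambda_p\in\Z^k$. Write
$\tr\lambda_p$ for the sum of the entries, and put
\[\one=(1,\dots,1),\qquad\theta=(-1,0,\dots,0,1).\]

\begin{theorem}\label{thm:existence}
Let $k\ge1$, and let $\lambda_p\in\Z^k$, $p\in Y$, be nondecreasing vectors of
which finitely many, and at least one, are nonzero. There is an irreducible
monopole of rank $k$ with these weights, or equivalently an irreducible
instanton of charge $k$ and of the corresponding type, if and only if
\begin{equation}\label{Abel}
\sum_p\tr\lambda_p=0\ \text{ in }\Z,\qquad
\sum_p(\tr\lambda_p)\,p=0\ \text{ in }Y,
\end{equation}
and neither of the following holds, with integers $m_p$:
\begin{enumerate}
\item[(a)] $\lambda_p=m_p\one$ for all $p$, and $\sum m_pp$ has order less
than $k$ in $Y$;
\item[(b)] $k\ge2$, $\lambda_p=m_p\one$ for all $p$ but one, where
$\lambda_p=m_p\one+\theta$, and $\sum m_pp=0$.
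\end{enumerate}
\end{theorem}

For $\mathrm{SU}(2)$, each of $\mathfrak t_\pm$ is either
$\{(w,1),(-w,1)\}$ with $w\in Y$, or $\{(w,2)\}$ with $2w=0$. In this case the
exceptions disappear.

\begin{corollary}\label{cor:SU2}
Let $k\ge1$, and let $\mathfrak t_+$ and $\mathfrak t_-$ each have one of
these forms. An $\mathrm{SU}(2)$-instanton of charge $k$ and of this type
exists if and only if no point of $Y$ appears more than $k$ times in
$\mathfrak t_+$ and $\mathfrak t_-$ together.
\end{corollary}

For example, consider $\mathrm{SU}(2)$-instantons with trivial limits and
$N_j=0$ at both ends. They exist in charge $k\ge1$ exactly when $k\ge4$.

\section{Asymptotics of the transformed instanton}\label{sec:asymptotics}

For large $|t|$, the zero modes of a monopole concentrate at its
singularities. We therefore begin with the Dirac monopole $H_m$ on
$\R^3\setminus\{0\}$, twisted by $\xi=(t,0)$ with $t\ne0$. Its zero modes are
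known; see for instance \cite{CF}.

Hardy's inequality $\|s/r\|\le2\|\nabla s\|$ gives
$|t|\,\|s\|\le C\|\nabla^\xi s\|$. So the model has a Green's operator $G^0$,
and it satisfies \eqref{near-kernel} with $\hat\rho$ replaced by $1/|t|$.

In polar coordinates, put $\sigma_r=\sigma_jz_j/r$. Then
\[\sigma_j\nabla_j=\sigma_r\Bigl(\partial_r+\frac{1-K}r\Bigr),\]
where $K$ is the twisted Dirac operator of the unit sphere. It is
self-adjoint, anticommutes with $\sigma_r$, and satisfies
$K^2=\nabla^*\nabla+\frac12(1-m\sigma_r)$. Thus $K^2\ge\frac12$ on an
eigenbundle of $\sigma_r$ where $m\sigma_r\le0$. Since $K$ exchanges the two
eigenbundles, every nonzero eigenvalue of $K^2$ is at least $\frac12$, and
$\sigma_r=\sgn m$ on $\ker K$. This kernel is the irreducible
$\mathrm{SU}(2)$-module $H^0(\mathbb P^1,\cO(|m|-1))$, of dimension $|m|$.

We have $D^*=i(\sigma_j\nabla_j-m/2r+t)$. For $u=r\phi$, the equation
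$D^*\phi=0$ therefore reads
\begin{equation}\label{radial}
\partial_ru=\frac1r\Bigl(K+\frac m2\sigma_r\Bigr)u-t\sigma_ru.
\end{equation}

\begin{lemma}\label{lem:model}
The $L^2$ kernel of $D^*$ is zero if $mt\le0$. If $mt>0$, it consists of the
\[\phi=r^{|m|/2-1}e^{-|t|r}\,\omega,\qquad\omega\in\ker K.\]
For these, $G^0\phi=r\phi/2|t|$. The compressions of the three operators
$2t^2e_jG^0$ to the kernel are independent of $|t|$ and act irreducibly on it.
\end{lemma}

\begin{proof}
Equation \eqref{radial} preserves the eigenspaces of $K^2$. Consider an $L^2$
solution in an eigenspace with eigenvalue $\ell^2\ge\frac12$, and put
$q(r)=\scp{Ku,u}$. Since $K$ and $\sigma_r$ anticommute,
\[q'=2\ell^2\|u\|^2/r\ge|q|/r.\]
As $q$ is integrable on $(0,\infty)$ and nondecreasing, $q\le0$. If
$q(r_0)<0$, then $|q(r)|\ge|q(r_0)|r_0/r$ for $r<r_0$, which is not
integrable. So $q=0$, and hence $u=0$. On $\ker K$, the solutions are
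$u=r^{|m|/2}e^{-t(\sgn m)r}\omega$. This proves the first claims.

A direct computation gives $DD^*=\Delta-m\sigma_r/r^2$, so
$\Delta\phi=|m|\phi/r^2$. Hence
\[\Delta(r\phi)=r\Delta\phi-2\partial_r\phi-2\phi/r=2|t|\phi.\]
Since $r\phi\in H^1$, the formula for $G^0\phi$ follows.

Let $\phi,\phi'$ be in the kernel. As $\sigma_r=\sgn t$ there,
\[2t^2\scp{e_jG^0\phi,\phi'}=i|t|\scp{r\sigma_j\phi,\phi'}
=it\scp{z_j\phi,\phi'}.\]
The radial mean of $r$ is $(|m|+1)/2|t|$. So our three operators are
$\pm\frac i2(|m|+1)$ times the compressions of $z_j/r$ to $\ker K$. By the beta
integral, the compression of $z_3/r$ is diagonal on the monomial basis of
$H^0(\mathbb P^1,\cO(|m|-1))$, with eigenvalues $(2a+1-|m|)/(|m|+1)$ for
$0\le a<|m|$. It is thus a nonzero constant times the infinitesimal rotation
about the third axis. By equivariance, the same holds for the other two axes.
Hence the three operators act irreducibly.
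\end{proof}

\begin{proposition}\label{prop:asymptotics}
If $V$ is a monopole without flat factors, then $\hat V$ is an instanton of
the same type. In particular, its rank is the sum of the positive weights of
$V$.
\end{proposition}

The rank is also given by the index formula of \cite{Y2}.

\begin{proof}
Let $\xi=(t,x)$, with $x$ in a fixed bounded subset of $\R^3$ and $|t|$ large.
Let $\beta$ equal $1$ near $Z$ and be supported in disjoint balls on which
Theorem \ref{thm:Dirac} applies. On these balls, the $\nabla_\mu^\xi$ differ
from the model operators by terms bounded uniformly in $t$. Let $\cN_t$ be the
direct sum of the model kernels over all $p\in Z$ and all weights at $p$.

\emph{The rank.} Take $\phi\in\cN_t$ of norm $1$. Then $(1-\beta)\phi$ is
exponentially small in $|t|$, and $\|D_\xi^*(\beta\phi)\|\le C$. By
\eqref{near-kernel},
\[\|P\beta\phi-\beta\phi\|\le C/|t|.\]
Conversely, take $f\in\hat V_\xi$ of norm $1$. For $s$ supported outside a
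fixed neighborhood of $Z$, we have
$\operatorname{Im}\scp{D_\xi^*s,s}=\pm t\|s\|^2+O(\|s\|^2)$. Taking
$s=(1-\beta)f$ gives $\|(1-\beta)f\|\le C/|t|$. The model operator $D^*$
applied to $\beta f$ is bounded in $L^2$, so $\beta f$ lies within $C/|t|$ of
$\cN_t$. It follows that
\[P\beta\colon\cN_t\to\hat V_\xi\]
is bijective, and unitary up to $O(1/|t|)$.

The projections $P_\xi$ are norm continuous on $\R^4$. So $\hat V$ has
constant finite rank, which Lemma \ref{lem:model} computes. By
\eqref{curv-est} it has finite energy, and so it is an instanton.

\emph{The holonomy.} By \eqref{id1} and \eqref{Green-est},
$\|\hat\nabla_j\psi\|\le C/|t|$. So parallel transport from $(t,0)$ to
$(t,l)$, for $l\in\Lambda$, moves a unit vector by $O(1/|t|)$ in $L^2$. The
fiber at $(t,l)$ is identified with the fiber at $(t,0)$ through
multiplication by $e^{-il\cdot z}$. The elements of $\cN_t$ are concentrated
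at distance $O(1/|t|)$ from $Z$. Hence, in the frame $P\beta$, the holonomy
tends to the operator equal to $e^{-il\cdot p}$ on the summands attached to
$p$.

\emph{The curvature.} By \eqref{id3}, $-t^2\hat F_{0j}=2t^2\psi^*e_jG\psi$.
For a unit $\phi\in\cN_t$, we have $\|G^0\phi\|=O(t^{-2})$ and
$\|\nabla^\xi G^0\phi\|=O(|t|^{-1})$. Therefore
\[\Delta_\xi(\beta G^0\phi)-\beta\phi=f_1+(\nabla^\xi)^*f_2,\qquad
\|f_1\|=O(|t|^{-1}),\quad\|f_2\|=O(t^{-2}).\]
By \eqref{Green-est}, $\|G\beta\phi-\beta G^0\phi\|=O(|t|^{-3})$. So in the
frame $P\beta$, the matrices $-t^2\hat F_{0j}$ converge to the direct sum of
the irreducible triples of Lemma \ref{lem:model}.

Thus each weight $m$ at $p$ with $\pm m>0$ contributes exactly the pair
$(p,|m|)$ at the end $t\to\pm\infty$.
\end{proof}

\section{The double transform}\label{sec:double}

In this section $E$ is a field of either kind without flat factors. We now
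know that $\hat E$ is a field. Its operators are denoted
$\hat\nabla^y$, $\hat D_y$ and $\hat\Delta_y$.

For a column $\phi=(\phi_1,\phi_2)$ of linear maps, set
$\phi^\sharp=(-\phi_2^*,\phi_1^*)$. This operation is conjugate linear and
commutes with multiplication by quaternions. Evaluating $\psi$ and $\chi$ at
$y$ gives elements $\psi(y,\xi)$ and $\chi(y,\xi)$ of
$S\otimes\Hom(\hat E_\xi,E_y)$. With $c=4\pi/\sqrt\kappa$, define
\begin{equation}\label{hatpsi}
\hat\psi(\xi,y)=c\,e^{i\xi\cdot y}\chi(y,\xi)^\sharp,\qquad
\hat\chi(\xi,y)=\frac c4\,e^{i\xi\cdot y}\psi(y,\xi)^\sharp.
\end{equation}
They take values in $S\otimes\Hom(E_y,\hat E_\xi)$ and are $\hat L$-invariant
in $\xi$. Translating $y$ by $l\in L$ multiplies them by $e^{i\xi\cdot l}$.

\begin{lemma}\label{lem:dual}
Locally uniformly in $y$, the section $\hat\psi$ and all its $y$-derivatives
are $O(\hat\rho(\xi))$, and $\hat\chi$ is bounded. Moreover,
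\begin{equation}\label{dual-eq}
\hat D_y^*\hat\psi=0,\qquad
\hat\nabla_\mu^y\hat\chi=\frac i4\,e_\nu\bar e_\mu\nabla_\nu\hat\psi,\qquad
\nabla_\nu\hat\psi=-i\hat D_y\bar e_\nu\hat\chi.
\end{equation}
\end{lemma}

\begin{proof}
On $\tilde M$, the sections $e^{-i\xi\cdot y}\psi$ and $e^{-i\xi\cdot y}\chi$
are killed by the elliptic operators $D_0^*$ and $D_0^*\Delta_0$ respectively.
These operators do not depend on $\xi$. The local $L^2$ norms of the two
sections are $O(1)$ and $O(\hat\rho)$, the latter by \eqref{Green-est}.
Interior elliptic estimates give the bounds.

Applying $\sharp$ to \eqref{id2} and to \eqref{id1} gives the first two
equations. For the third, multiply the second on the left by
$e_\mu\bar e_{\nu'}$, sum over $\mu$, and use \eqref{quat}.
\end{proof}

Since $\hat\rho\in L^2(\hat M)$, the map $y\mapsto\hat\psi(\cdot,y)$ is smooth
with values in $L^2(\hat M)$.

\begin{lemma}\label{lem:noflat}
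The field $\hat E$ has no flat factor.
\end{lemma}

\begin{proof}
A flat factor would give a section $s\ne0$ with $\hat\nabla^{y_0}s=0$ for some
$y_0\in\R^4$. Its norm is constant. So $s^*\hat\psi(\cdot,y)$ is an $L^2$
solution on $\hat M$ of the trivial Dirac equation twisted by $y-y_0$. By
Lemma \ref{lem:flat}, it vanishes for $y\notin y_0+L$, and hence for all $y$ by
continuity. Thus $\chi s=0$, so $\psi s=\Delta_\xi\chi s=0$. This is absurd
because $\psi$ is injective.
\end{proof}

\begin{lemma}\label{lem:norm}
For every $y$, we have
$\int_{\hat M}\hat\psi(\xi,y)^*\hat\psi(\xi,y)\,d\xi=1$ on $E_y$.
\end{lemma}

\begin{proof}
We compare the smooth kernel
\[\cK(y,y')=\int_{\hat M}\hat\psi(\xi,y)^*\hat\psi(\xi,y')\,d\xi\]
with a fundamental solution of the Laplacian on $\tilde M$. For
$f\in C_c^\infty(\tilde M,E)$, set
\[f_\xi(y)=\int_Le^{i\xi\cdot(y+l)}f(y+l)\,dl,\]
using counting measure on the lattice and Lebesgue measure on the factor $\R$
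if there is one. Then $f_\xi\in C_c^\infty(M,E)$, and
\[(\nabla_\mu f)_\xi=\nabla_\mu^\xi f_\xi,\qquad
\partial_\mu f_\xi=(iy_\mu f)_\xi,\qquad
\int_{\hat M}\scp{f_\xi,g_\xi}\,d\xi=\kappa\scp{f,g}.\]
The function $\scp{G_\xi f_\xi,g_\xi}$ is $\hat L$-invariant. By
\eqref{Green-est},
\begin{equation}\label{minbound}
|\scp{G_\xi f_\xi,g_\xi}|\le C\min(1,\hat\rho^2)\sup|f|\,\sup|g|,
\end{equation}
where $C$ depends only on the supports. Hence
$\kappa^{-1}\int_{\hat M}\scp{G_\xi f_\xi,g_\xi}\,d\xi$ is given by a
distribution kernel $\cG(y,y')$, and $\Delta\cG=\delta(y-y')$, where $\Delta$
acts on the variable $y$.

Pair \eqref{id4} with $f_\xi$ and $g_\xi$, multiply by the cutoff
$\kappa^{-1}\hat\beta_R$ on $\hat M$, and integrate. The left side tends to the
pairing with the kernel $\cK/16\pi^2$. On the right, integrate by parts in
$\xi$. By \eqref{minbound}, the terms containing derivatives of $\hat\beta_R$
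are bounded by $C\int\hat\rho^2$ over the support of $d\hat\beta_R$, so they
tend to zero. In the other terms, the two derivatives fall on $f_\xi$ and
$g_\xi$ and multiply the kernel by $-|y-y'|^2$. We obtain
\[\cK(y,y')=4\pi^2|y-y'|^2\,\cG(y,y').\]

The distribution $\mathcal R=\cG-\cK/(4\pi^2|y-y'|^2)$ is therefore supported
on the diagonal. Since $\cK$ is smooth,
\[\Delta\mathcal R=\bigl(1-\cK(y,y)\bigr)\delta(y-y')+h\]
with $h$ locally integrable. Being supported on the diagonal, $h$ vanishes. If
$\mathcal R$ were nonzero, $\Delta\mathcal R$ would have order at least two
transversally to the diagonal. Hence $\mathcal R=0$ and $\cK(y,y)=1$.
\end{proof}

\begin{proposition}\label{prop:inversion}
The map $\eta\colon E_y\ni v\mapsto\hat\psi(\cdot,y)v$ is a unitary
isomorphism of fields from $E$ onto $\hat{\hat E}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:noflat}, Sections \ref{sec:transform} and
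\ref{sec:laplacian} apply to $\hat E$. Its transform is defined over all of
$M$: for a monopole $E$, this holds because the set $W$ of $\hat E$ lies in
$Z$, by Proposition \ref{prop:asymptotics}.

By Lemmas \ref{lem:dual} and \ref{lem:norm}, $\eta$ is an $L$-equivariant
isometric embedding into $\hat{\hat E}$. The second equation in
\eqref{dual-eq} gives $\hat\nabla^y\hat\chi\in L^2(\hat M)$. So
$\hat\chi(\cdot,y)\in H^1$ by Proposition \ref{prop:estimate}. The third
equation then shows that $\nabla_\nu\hat\psi$ is orthogonal to
$\hat{\hat E}_y$. This says that $\eta$ is a morphism.

Differentiating $\hat D_y^*\hat\psi=0$ in $y_0$ gives
$\hat D_y^*\nabla_0\hat\psi=-i\hat\psi$. With the third equation in
\eqref{dual-eq}, this becomes $\hat\Delta_y\hat\chi=\hat\psi$. Hence
\begin{equation}\label{hatchi}
\hat\chi=\hat G_y\hat\psi.
\end{equation}

To see that $\eta$ is onto, write $\hat{\hat E}=\eta(E)\oplus E'$
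orthogonally. Let $\Psi$ be the inclusion of $\hat{\hat E}_y$ in $L^2$, and
$\Xi=\hat G_y\Psi$. Lemma \ref{lem:norm}, applied to $\hat E$ with
$\hat c=4\pi/\sqrt{\hat\kappa}$, says that
\[\hat c^{\,2}\int_M(\Xi_1\Xi_1^*+\Xi_2\Xi_2^*)(\xi,y)\,dy=1
\quad\text{on }\hat E_\xi.\]
The left side is a sum of nonnegative contributions from $\eta(E)$ and from
$E'$. By \eqref{hatchi} and \eqref{hatpsi}, the first contribution is
\[\frac{\hat c^{\,2}c^2}{16}\,\psi^*\psi=\frac{16\pi^4}{\kappa\hat\kappa}=1.\]
So $\Xi$ vanishes on $E'$. Since $\hat G_y\Psi$ is injective, $E'=0$.
\end{proof}

This finishes the proof of Theorem \ref{thm:main}.

\section{The $L^2$ metrics}\label{sec:metric}

Again let $E$ be a field of either kind without flat factors. We identify
$\hat{\hat E}$ with $E$ through $\eta$. By \eqref{hatchi}, the objects
$\psi,\chi$ of the field $\hat E$ are then $\hat\psi,\hat\chi$. We write
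$\hat\Theta$ for its operator \eqref{Theta}. Since $E$ is itself a transform,
\eqref{curv-est} gives $|F|\le C\rho^2$.

\begin{lemma}\label{lem:decay}
Every $a\in\cT_E$ satisfies $|a|\le C\rho$.
\end{lemma}

\begin{proof}
Each column $\alpha$ of $\ba$ is an $L^2$ solution of $D_0^*\alpha=0$ for the
field $\End E$. On an end of $X$, put $u=|t|\alpha$ and $\tau=\log|t|$. Near a
point of $Z$, put $u=r\alpha$ and $\tau=-\log r$. In both cases, regard
$u(\tau)$ as a section over a fixed $T^3$ or $S^2$. The $L^2$ condition is
then $\int^\infty e^{-\tau}\|u\|^2d\tau<\infty$.

We claim that there is an orthogonal splitting $u=u_++u_-$, independent of
$\tau$, such that $Q=\|u_+\|^2-\|u_-\|^2$ satisfies
\begin{equation}\label{cone}
dQ/d\tau\ge\|u_+\|^2+\tfrac12\|u_-\|^2\quad\text{for large }\tau.
\end{equation}

Near a point of $Z$, Theorem \ref{thm:Dirac} and \eqref{radial} give
$du/d\tau=(B+o(1))u$. Here $B$ is a direct sum of operators
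$-(K+m\sigma_r/2)$. On $\ker K$ we have $B\le-\frac12$, and on its orthogonal
complement $B^2=K^2+m^2/4\ge\frac12$. So $B$ has no spectrum in
$(-\frac12,\frac1{\sqrt2})$, and we split by the sign of $B$.

On an end of $X$, Theorem \ref{thm:Y} gives
$du/d\tau=(tB_0+B_1+1+o(1))u$, where
\[B_0=e_j\Bigl(\frac\partial{\partial x_j}+\operatorname{ad}\Gamma_j\Bigr),
\qquad B_1=e_j\operatorname{ad}N_j.\]
The kernel of $B_0$ consists of the spinors that are parallel for the flat
connection, and the bounded self-adjoint operator $B_1$ preserves it. On a
summand of spin $J$ for $\operatorname{ad}N$, the Clebsch--Gordan formula shows
that $B_1$ has the eigenvalue $J$ and, if $J\ge\frac12$, the eigenvalue
$-J-1$. So $B_1+1$ has no spectrum in $(-\frac12,1)$ on $\ker B_0$, and there
we split by its sign. On $(\ker B_0)^\perp$ the term $tB_0$ dominates, and we
split by its sign. This proves \eqref{cone}.

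If $Q(\tau_0)>0$ for some large $\tau_0$, then \eqref{cone} gives
$\|u\|^2\ge Q\ge Q(\tau_0)e^{\tau-\tau_0}$, contradicting the $L^2$ condition.
So $Q\le0$, and \eqref{cone} gives $\int^\infty\|u\|^2d\tau<\infty$. It
follows that the mean of $|\alpha|^2$ on a ball in $\tilde M$ of radius
$1/(2\rho)$ is $O(\rho^2)$, where $\rho$ is evaluated at the center. By the
Weitzenb\"ock formula and Kato's inequality, $|\alpha|$ is a subsolution of the
Euclidean Laplacian with a potential bounded by $C\rho^2$. The scale invariant
mean value inequality then gives $|\alpha|\le C\rho$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Formula \eqref{Theta} defines a bounded quaternionic linear operator on all
$L^2$ quadruples. It satisfies $\hat\Theta=\frac{c^2}4\Theta^*$ and maps
$\cT_E$ into $\cT_{\hat E}$.
\end{lemma}

\begin{proof}
For $L^2$ quadruples $a$ on $M$ and $b$ on $\hat M$,
\begin{equation}\label{pairing}
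\scp{\Theta a,b}=-2\operatorname{Re}\int_{\hat M}\int_M
i\tr\bigl(\psi(y,\xi)^*a_\nu(y)\,e_\nu\bar e_\mu\,\chi(y,\xi)\,b_\mu(\xi)\bigr)
\,dy\,d\xi.
\end{equation}
The integral $\int_M|\psi|^2dy$ is constant, and so is
$\int_{\hat M}|\chi|^2d\xi$ by Lemma \ref{lem:norm}. Apply Cauchy--Schwarz to
the product of $|a||\chi|$ and $|b||\psi|$. It shows that \eqref{pairing}
converges absolutely and is at most $C\|a\|\|b\|$.

The integrand is unchanged when $\ba$ and $\bb$ are multiplied on the right by
the same unit quaternion. So $\Theta$ is quaternionic linear. Substituting
\eqref{hatpsi} in the corresponding formula for $\scp{\hat\Theta b,a}$, and
using cyclicity of the trace, we find the same integrand multiplied by
$c^2/4$. This gives the adjoint.

The orthogonal complement $\cT_E^\perp$ is the closed quaternionic span of the
$\nabla u$, with $u$ skew-Hermitian and compactly supported. By Lemma
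\ref{lem:Hardy} for $\End E$, it contains $\nabla u$ for every skew-Hermitian
$u\in H^1_{loc}$ with $\nabla u\in L^2$. Let $a=\nabla u$ with $u$ compactly
supported. Then $\ba=[D,u]$. Since $\psi^*D=0$, Equation \eqref{id1} gives
\[(\Theta a)_\mu=\psi^*u\hat\nabla_\mu\psi+(\hat\nabla_\mu\psi)^*u\psi
=\hat\nabla_\mu(\psi^*u\psi).\]
So $\Theta$ maps $\cT_E^\perp$ into $\cT_{\hat E}^\perp$. By adjointness,
$\hat\Theta$ maps $\cT_{\hat E}$ into $\cT_E$. Exchanging $E$ and $\hat E$
gives the last claim.
\end{proof}

\begin{lemma}\label{lem:linearized}
For $a\in\cT_E$, we have $\hat\Theta\Theta a=a$.
\end{lemma}

\begin{proof}
Replace $\nabla$ by $\nabla+\epsilon a$. By Lemma \ref{lem:decay} and
\eqref{main-est}, this gives an analytic family of operators
$D\colon H^1\to L^2$. Because $a\in\cT_E$, the identity $D^*D=\Delta$ still
holds modulo $\epsilon^2$. Identify $\hat E_\xi$ with the perturbed kernel by
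the perturbed projection, which is unitary modulo $\epsilon^2$. Let a prime
denote $d/d\epsilon$ at $0$. Then
\[\Delta'=-2a_\mu\nabla_\mu^\xi,\qquad\psi'=-DG\ba^*\psi,\qquad
\chi'=G(\psi'+2a_\mu\nabla^\xi_\mu\chi).\]
The variation of the transformed connection is
\[b_\mu=\psi'^*\hat\nabla_\mu\psi-(\hat\nabla_\mu\psi)^*\psi'.\]
By \eqref{id1}, $b=\Theta a$, as announced.

Lemma \ref{lem:decay} and \eqref{Green-est} give $\|\psi'\|\le C$, and then
$\|\rho\chi'\|+\|\nabla^\xi\chi'\|\le C\hat\rho$. Define $\hat\psi'$ and
$\hat\chi'$ by \eqref{hatpsi}. Then $\hat\psi'$ and $\nabla_\nu\hat\psi'$ lie in
$L^2(\hat M\times U)$ for every relatively compact $U\subset\tilde M$.

The derivation of \eqref{id1}, \eqref{id2} and \eqref{dual-eq} is valid modulo
$\epsilon^2$. Differentiating \eqref{dual-eq}, we get
\begin{align}
\hat D_y^*\hat\psi'&=-\bb^*\hat\psi,\label{lin1}\\
\hat\nabla_\mu^y\hat\chi'+b_\mu\hat\chi
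&=\frac i4e_\nu\bar e_\mu(\nabla_\nu\hat\psi'-\hat\psi a_\nu),\label{lin2}\\
\nabla_\nu\hat\psi'-\hat\psi a_\nu
&=-i\hat D_y\bar e_\nu\hat\chi'-i\bb\,\bar e_\nu\hat\chi.\label{lin3}
\end{align}
Since $b\in L^2$ and $\hat\chi$ is bounded, \eqref{lin2} and Proposition
\ref{prop:estimate} show that $\hat\chi'(\cdot,y)\in H^1$ for almost every
$y$.

In the rest of the proof, adjoints include integration over $\hat M$. Put
$u=\hat\psi^*\hat\psi'$, an $H^1_{loc}$ section of $\End E$ over $M$. Pairing
\eqref{lin3} with $\hat\psi$ gives
\[\hat\psi^*\nabla_\nu\hat\psi'=a_\nu-i\hat\psi^*\bb\,\bar e_\nu\hat\chi.\]
The third equation in \eqref{dual-eq} and \eqref{lin1} give
\[(\nabla_\nu\hat\psi)^*\hat\psi'=i\hat\chi^*e_\nu\hat D_y^*\hat\psi'
=-i\hat\chi^*e_\nu\bb^*\hat\psi.\]
The integration by parts is legitimate because $\hat\chi\in H^1$ and
$\hat\psi'\in L^2$. Adding the two formulas,
\[\nabla u=a-\hat\Theta b.\]
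The right side is skew-Hermitian, so we may replace $u$ by its skew-Hermitian
part. The left side then lies in $\cT_E^\perp$. The right side lies in $\cT_E$
by Lemma \ref{lem:adjoint}. Hence both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isometry}]
Lemma \ref{lem:linearized}, applied to $E$ and to $\hat E$, shows that $\Theta$
and $\hat\Theta$ are mutually inverse on the tangent spaces. By Lemma
\ref{lem:adjoint},
\[\|\Theta a\|^2=\frac4{c^2}\scp{\hat\Theta\Theta a,a}
=\frac{\kappa}{4\pi^2}\|a\|^2.\]

Suppose $E$, and hence $V=\hat E$, is irreducible. The real dimension of
$\cT_V$ is twice the complex dimension of $L^2\cap\ker D_0^*$ for the monopole
$\End V$, whose weights are the differences $\lambda_{p,b}-\lambda_{p,a}$. By
Proposition \ref{prop:asymptotics}, the part of $\End V$ without flat factors
contributes the sum of the positive differences. By Lemma \ref{lem:flat}, a
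flat factor contributes $2$ if it is trivial and $0$ otherwise. By Schur's
lemma, the trivial factor occurs exactly once.
\end{proof}

\section{Existence}\label{sec:existence}

We prove Theorem \ref{thm:existence} on the monopole side. The case of rank
one is a form of Abel's theorem.

\begin{lemma}\label{lem:abelian}
A monopole of rank one with weights $m_p$ exists if and only if $\sum m_p=0$
and $\sum m_pp=0$ in $Y$.
\end{lemma}

\begin{proof}
We need $\Phi=i\varphi$, with $\varphi$ harmonic and with poles $m_p/2r$. Such
a function exists exactly when $\sum m_p=0$. It remains to ask whether the
Chern form $\omega=-{*d\varphi}/2\pi$ has integral periods on $Y\setminus Z$.
Choose lifts $\tilde p\in\R^3$, and let $\gamma$ be the chain
$\sum m_p[0,\tilde p]$, with boundary $\sum m_p[p]$. With the appropriate
sign, $\gamma\pm\omega$ is a closed current on $Y$. Since $\omega$ annihilates
constant $1$-forms, the class of this current in $H_1(Y,\R)=\R^3$ is
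$\sum m_p\tilde p$. So the periods are integral exactly when
$\sum m_p\tilde p\in\Lambda^*$.
\end{proof}

In higher rank we use the Kobayashi--Hitchin correspondence. Choose a
primitive vector $v\in\Lambda^*$. The quotient of $Y$ by the circle in the
direction $v$ is an elliptic curve $\Sigma$. Let $\pi\colon Y\to\Sigma$ be the
projection.

A \emph{mini-holomorphic bundle} is a locally free
$\pi^{-1}\cO_\Sigma$-module on $Y\setminus Z$ whose transport along the
fibers, past each $p\in Z$, is meromorphic. Every monopole has an underlying
mini-holomorphic bundle. Its transport past $p$ has elementary divisors
$\zeta^{\lambda_{p,a}}$, where $\zeta$ is a local coordinate at $\pi(p)$; see
\cite[Prop.~2.5]{CH11}. A mini-holomorphic bundle has a real \emph{degree},
which depends only on $c_1\in H^2(Y\setminus Z,\R)$. Stability is defined by
comparing the ratio of degree to rank with that of locally free submodules of
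smaller positive rank.

\begin{theorem}[{Mochizuki \cite[\S1.2]{Mo20}}]\label{thm:KH}
Monopoles on $Y\setminus Z$ correspond to polystable mini-holomorphic bundles
of degree $0$.
\end{theorem}

This statement was formulated by Kontsevich and Soibelman. The product case is
in \cite{CH11}.

Now fix weights satisfying \eqref{Abel}, and let $Z$ be their support. For
$q\in\Sigma$, put $\lambda_q=\sum_{\pi(p)=q}\lambda_p$, again a nondecreasing
vector. Define divisors
\[B_i=\sum_q(\lambda_{q,1}+\dots+\lambda_{q,i})[q],\qquad0\le i\le k.\]
By \eqref{Abel}, $B_k$ is principal. We call a polynomial
\[s^k-a_1s^{k-1}-\dots-a_k\]
\emph{admissible} if $a_i\in H^0(\Sigma,\cO(-B_i))$ for all $i$ and
$a_k\neq0$. In that case $\dv a_k=B_k$. Such polynomials define spectral
curves, as in \cite{CH17}. The construction below uses a companion matrix, in
the manner of Steinberg's cross-section \cite{St}.

\begin{lemma}\label{lem:construct}
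If, for some $v$, there is an admissible polynomial that is irreducible over
$\C(\Sigma)$, then there is an irreducible monopole with weights $\lambda_p$.
\end{lemma}

\begin{proof}
Let $\cE=\bigoplus_{i=1}^k\cO(B_{i-1})\,\epsilon_i$. Define a meromorphic
automorphism $g$ by
\[g\epsilon_i=a_i\epsilon_1+\epsilon_{i+1}\quad(i<k),\qquad
g\epsilon_k=a_k\epsilon_1.\]
Its characteristic polynomial is the given one. At $q\in\Sigma$, let $d_i$ be
the multiplicity of $B_i$, and use the frame
$f_i=\zeta^{-d_{i-1}}\epsilon_i$. With $f_{k+1}=0$,
\[gf_i=\zeta^{\lambda_{q,i}}\bigl(a_i\zeta^{-d_i}f_1+f_{i+1}\bigr).\]
The vectors in parentheses form a frame, because $a_k\zeta^{-d_k}$ is a unit.
So the sections $\zeta^{-\lambda_{q,i}}f_i$ form a basis of $g^{-1}\cE_q$.

We can give $\cE$ any degree while keeping this local form and the
characteristic polynomial. Tensoring with a line bundle changes the degree by
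any multiple of $k$. Passing to the sections whose value at a point
$q\notin\pi(Z)$ lies in a $g(q)$-invariant hyperplane lowers the degree by
one.

Choose a smooth section $\Sigma_0$ of $\pi$ that avoids $Z$. Let $\mathcal L$
be a monopole of rank one with weights $\tr\lambda_p$, given by Lemma
\ref{lem:abelian}. Arrange that $\deg\cE=\deg\mathcal L|_{\Sigma_0}$.

Cut $Y$ along $\Sigma_0$ to obtain $[0,1]\times\Sigma$, and pull back $\cE$.
Suppose $p_1,\dots,p_h$ are the points of $Z$ over $q$, in order. On the part
of the fiber between $p_b$ and the next point, replace the stalk $\cE_q$ by
the lattice with basis
\[\zeta^{-(\lambda_{p_1,i}+\dots+\lambda_{p_b,i})}f_i,\qquad1\le i\le k.\]
After $p_h$, this lattice is $g^{-1}\cE_q$. So $g$ glues the two boundary
components. We obtain a mini-holomorphic bundle $V$ with elementary divisors
$\zeta^{\lambda_{p,i}}$ at each $p$.

The line bundle $\det V\otimes\mathcal L^{-1}$ extends across $Z$. Its
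monodromy along the fibers is a holomorphic function on $\Sigma$, hence
constant. So it is topologically the pullback of its restriction to
$\Sigma_0$, which has degree zero. Therefore $c_1(V)=c_1(\mathcal L)$, and $V$
has degree $0$.

A submodule of $V$ of smaller positive rank would give a proper nonzero
$g$-invariant subspace of the generic fiber of $\cE$. There is none, as the
characteristic polynomial is irreducible. So $V$ is stable, and by Theorem
\ref{thm:KH} it underlies a monopole. This monopole is irreducible for the
same reason.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
For integers $m_p$, write $\scp m=\sum m_pp\in Y$. The case $k=1$ is Lemma
\ref{lem:abelian}, so let $k\geq2$. Suppose first that \eqref{Abel} holds and
that (a) and (b) fail. By Lemma \ref{lem:construct}, it suffices to find an
irreducible admissible polynomial.

\emph{Scalar weights.} Suppose $\lambda_p=m_p\one$ for all $p$. Then $\scp m$
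has order exactly $k$. It is the class of $b\gamma/k$, with
$\gamma\in\Lambda^*$ primitive and $b$ prime to $k$. Choose $v$ so that
$\gamma$ and $v$ are part of a basis of $\Lambda^*$. Then $\pi\scp m$ has order
$k$. We have $\dv a_k=k\sum m_p[\pi(p)]$, so $a_k$ is not an $\ell$-th power
for any prime $\ell$ dividing $k$. By Kummer theory, $s^k-a_k$ is irreducible.

\emph{Other weights.} Suppose some $\lambda_p$ is not scalar. Then
$\deg B_i$ is a convex function of $i$ which vanishes at $0$ and $k$ but not
identically. So $\deg B_i<0$ for $0<i<k$, and $H^0(\cO(-B_i))\ne0$ for all $i$.

The functions $s^k$ and $a's^{k-i}$, for $a'\in H^0(\cO(-B_i))$ and
$1\le i\le k$, define a morphism from $(\Sigma\setminus\pi(Z))\times\C^*$ to a
projective space. If its image has dimension two, then by Bertini's theorem
\cite[Thm 6.3]{Jo} the preimage of a general hyperplane is irreducible and
reduced. A general admissible polynomial is then irreducible.

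Suppose instead that the image has dimension at most one. Then the functions
$a's^{-i}$ generate a field of transcendence degree at most one. Fix a nonzero
$a\in H^0(\cO(-B_1))$. This field contains $a/s$, which is transcendental over
$\C(\Sigma)$, and it contains $a'/a^i\in\C(\Sigma)$. So $a'/a^i$ is constant,
that is,
\[H^0(\cO(-B_i))=\C\,a^i\qquad(1\le i\le k).\]
By Riemann--Roch, the divisor $i\dv a-B_i$ is a single point for $0<i<k$. It
vanishes for $i=0$ and $i=k$. Its multiplicity at each $q$ is concave in $i$,
so the point is the same point $q_0$ for all $0<i<k$. Consequently
\begin{equation}\label{degenerate}
\lambda_q=(\operatorname{ord}_qa)\one\quad(q\ne q_0),\qquad
\lambda_{q_0}=(\operatorname{ord}_{q_0}a)\one+\theta.
\end{equation}
Each $\lambda_q$ is a sum of nondecreasing vectors $\lambda_p$. So
\eqref{degenerate} forces the weights to have the form
\begin{equation}\label{special}
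\lambda_p=m_p\one+\delta_{p,p'}(-1,0,\dots,0)+\delta_{p,p''}(0,\dots,0,1)
\end{equation}
for some points $p',p''\in Y$, possibly equal.

Thus, if the weights are not of the form \eqref{special}, any $v$ will do. If
they are, fix such an expression. Condition \eqref{Abel} gives
$k\scp m+p''-p'=0$. If $\scp m$ were zero, we would have $p'=p''$ and be in
case (b). So $\scp m\neq0$, and we can choose $v$ in a basis of $\Lambda^*$ with
$\pi\scp m\ne0$. For this $v$, Equation \eqref{degenerate} is impossible. It
would imply $\pi(p')=\pi(p'')=q_0$ and $\dv a=\sum m_p[\pi(p)]$, and hence
$\pi\scp m=0$. This proves sufficiency.

\emph{Necessity.} Let $V$ be an irreducible monopole with weights $\lambda_p$.
Lemma \ref{lem:abelian} for $\det V$ gives \eqref{Abel}.

Suppose (b) holds. Lemma \ref{lem:abelian} provides a monopole $\mathcal L$ of
rank one with weights $m_p$. Then $V\otimes\mathcal L^{-1}$ has no flat factor,
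and its only nonzero weight vector is $\theta$. By Theorem \ref{thm:main}, its
transform is an instanton of rank one that is not flat. But the curvature of a
rank one instanton is an $L^2$ harmonic form on $X$, and so it vanishes. This
is a contradiction.

Suppose (a) holds, with $\scp m$ of order $d<k$. By the part already proved,
there is an irreducible monopole $V_0$ of rank $d$ with scalar weights $m_p$.
All the weights of $\Hom(V_0,V)$ vanish. By Theorem \ref{thm:main}, its part
without flat factors has a transform of rank zero, and is therefore zero. So
$\Hom(V_0,V)$ has a flat factor $\mathcal L$. This gives a nonzero morphism
$V_0\otimes\mathcal L\to V$ between irreducible monopoles of different ranks,
which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SU2}]
Rank one instantons are flat, so an instanton of rank two and positive charge
is irreducible. Its determinant is flat, and for the types considered it has
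trivial holonomy. It therefore suffices to apply Theorem
\ref{thm:existence}. Condition \eqref{Abel} holds, since the sum of the $mw$
vanishes on each of $\mathfrak t_\pm$. The positive weights add up to $2$.

In case (a), we would have $k=2$, and the nonzero $m_p$ would be $1$ and $-1$
at two distinct points. Then $\scp m\ne0$ has order $2$, so (a) fails.

In case (b), if all the $m_p$ vanish, the positive weights add up to $1$.
Otherwise, the conditions $\sum m_p=0$ and $\scp m=0$ force the positive $m_p$
to add up to at least $2$. The positive weights then add up to at least
$2k\ge4$. So (b) fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin,
\emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem{vB96} P. van Baal, \emph{Instanton moduli for $T^3\times\R$},
arXiv:hep-th/9512223.

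\bibitem{vB99} P. van Baal, \emph{Nahm gauge fields for the torus}, Phys.
Lett. B \textbf{448} (1999), 26--32.

\bibitem{BvB} P. J. Braam and P. van Baal, \emph{Nahm's transformation for
instantons}, Comm. Math. Phys. \textbf{122} (1989), 267--280.

\bibitem{Ch} B. Charbonneau, \emph{From spatially periodic instantons to
singular monopoles}, Comm. Anal. Geom. \textbf{14} (2006),
arXiv:math/0410561.

\bibitem{CH11} B. Charbonneau and J. Hurtubise, \emph{Singular
Hermitian--Einstein monopoles on the product of a circle and a Riemann
surface}, Int. Math. Res. Not. (2011), 175--216.

\bibitem{CH17} B. Charbonneau and J. Hurtubise, \emph{Spatially periodic
instantons: Nahm transform and moduli}, arXiv:1712.05075.

\bibitem{CF} B. Cheng and C. Ford, \emph{Fermion zero modes for Abelian BPS
monopoles}, Phys. Lett. B \textbf{720} (2013).

\bibitem{CG} E. Corrigan and P. Goddard, \emph{Construction of instanton and
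monopole solutions and reciprocity}, Ann. Physics \textbf{154} (1984),
253--279.

\bibitem{Hi} N. J. Hitchin, \emph{On the construction of monopoles}, Comm.
Math. Phys. \textbf{89} (1983), 145--190.

\bibitem{Ja} M. Jardim, \emph{A survey on Nahm transform}, J. Geom. Phys.
\textbf{52} (2004), 313--327.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications},
Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem{Kr} P. B. Kronheimer, \emph{Monopoles and Taub--NUT metrics}, M.Sc.
thesis, Oxford, 1985.

\bibitem{Mo14} T. Mochizuki, \emph{Asymptotic behaviour and the Nahm transform
of doubly periodic instantons with square integrable curvature}, Geom. Topol.
\textbf{18} (2014), 2823--2949.

\bibitem{Mo20} T. Mochizuki, \emph{Triply periodic monopoles and difference
modules on elliptic curves}, SIGMA \textbf{16} (2020), 048, arXiv:1903.03264.

\bibitem{MY} T. Mochizuki and M. Yoshino, \emph{Some characterizations of Dirac
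type singularity of monopoles}, Comm. Math. Phys. \textbf{356} (2017),
arXiv:1702.06268.

\bibitem{Nahm} W. Nahm, \emph{Self-dual monopoles and calorons}, in Group
theoretical methods in physics, Lecture Notes in Phys. \textbf{201}, Springer,
1984, 189--200.

\bibitem{Nak} H. Nakajima, \emph{Monopoles and Nahm's equations}, in Einstein
metrics and Yang--Mills connections, Dekker, 1993, 193--211.

\bibitem{Sch} H. Schenk, \emph{On a generalised Fourier transform of instantons
over flat tori}, Comm. Math. Phys. \textbf{116} (1988), 177--183.

\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic
groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem{Y1} M. Yoshino, \emph{The Nahm transform of spatially periodic
instantons}, arXiv:1804.05565.

\bibitem{Y2} M. Yoshino, \emph{An $L^2$-index formula of monopoles with
Dirac-type singularities}, arXiv:1808.06227.

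\end{thebibliography}

\end{document}
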